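# Universally Optimal Private Minimum Spanning Trees via Input Perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider releasing a nearly minimum spanning tree of a public graph with private edge weights, where two weight vectors are neighbors if they are within $\ell_\infty$-distance $1$. Pagh, Retschmeier, Wu and Zhang showed that the worst-case error under $(\varepsilon,\delta)$-differential privacy is $\tilde\Theta(n^{3/2})$, with a gap of $\sqrt{\log(1/\delta)}$ between their bounds.

We determine the optimal error up to an absolute constant factor **for every graph**, for all $\varepsilon\in[0,1]$ and $\delta\in[0,1/2]$. The answer is an explicit function of the minimum-norm point of the spanning tree polytope. It is attained by perturbing the weights, in expected linear time, and running any non-private MST algorithm. This closes the worst-case gap, removes the logarithmic gap in Hladík and Tětek's universal bounds for pure privacy in this model, and extends those bounds to approximate privacy. The error bounds hold for every matroid.

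| Reference | Error | Graphs | Privacy |
|---|---|---|---|
| [PRWZ25] | $O(n^{3/2}\log n\sqrt{\log(1/\delta)}/\varepsilon)$ | all | $\delta>0$ |
| [PRWZ25] | $\Omega(n^{3/2}\log n/\varepsilon)$ | $K_n$ | $\delta=O(n^{-1/2})$ |
| [HT25] | $O(D^2\log n/\varepsilon)$ and $\Omega(D^2/\varepsilon)-O(D)$ | each graph | $\delta=0$ |
| **New** | $\Theta(n^{3/2}\log n\sqrt{\min\{n,t_0\}}/(\varepsilon+\delta))$ | $K_n$ | $0\le\delta\le1/2$ |
| **New** | $\Theta(\Phi_t(\ell)/(\varepsilon+\delta))$ | each graph | $0\le\delta\le1/2$ |

*Table 1: Expected additive error for $\varepsilon\le1$. The quantities $D,t_0,t,\Phi_t(\ell)$ are defined in Section 1.1.*

## 1 Introduction

In Sealfon's edge-weight model [Sea16], a connected graph $G=(V,E)$ with $n$ vertices and $m$ edges is public and its weights $w\in\mathbb R^E$ are private. We use the $\ell_\infty$ neighboring relation, which applies when one individual can affect all weights at once. A mechanism outputs a spanning tree. Its *error on $G$* is the supremum over $w$ of the expected difference between the weight of that tree and the optimum.

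Pagh, Retschmeier, Wu and Zhang [PRWZ25] add Gumbel noise of one fixed scale to all weights and then compute an MST. They prove the first two bounds in Table 1 and point out the gap between them. Their lower bound concerns only the complete graph.

Since $G$ is public, one can ask for a mechanism that is optimal on each individual graph. Hladík and Tětek [HT25] call this *universal optimality*. They achieve it up to a factor $\log n$ for $\delta=0$ and propose approximate privacy as future work. We answer both of the following questions.

> **Question 1:** What is the optimal error on a given graph, as a function of $\varepsilon$ and $\delta$?
>
> **Question 2:** Can input perturbation attain it with only linear overhead?

### 1.1 Our Contribution

Loops lie in no spanning tree and bridges lie in all of them. We delete the former, contract the latter, and assume that some edge remains. Let $x$ be the point of minimum Euclidean norm in the convex hull of the spanning trees. Put
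$$y_e=\min\{x_e,1-x_e\},\qquad \ell(e)=\lfloor\log_2(1/y_e)\rfloor\ge1 .$$
The *profile* $\ell_1\ge\dots\ge\ell_D$ of $G$ lists each integer $j$ exactly $\sum_{e:\ell(e)=j}y_e$ times. Lemma 2.4 shows that these multiplicities are integers, and that $D$ is the maximum of $|B\setminus B'|$ over spanning trees $B,B'$. Informally, choosing a tree consists of $D$ selections, the $i$-th among about $2^{\ell_i}$ options.

Throughout, $\varepsilon\ge0$, $0\le\delta\le1/2$ and $\varepsilon+\delta>0$. Define
$$t_0=1+\lfloor\varepsilon+\ln(1+\varepsilon/\delta)\rfloor\quad(t_0=\infty\text{ if }\delta=0),\qquad t=\min\{D,t_0\},$$
$$\Phi_t(\ell)=\Big(\sum_{i\le t}\ell_i^{1/2}\Big)^2+\sqrt t\,\Big(\sum_{i>t}\ell_i^{2/3}\Big)^{3/2}.$$
All implied constants below are absolute.

**Theorem 1.1 (Upper Bound).** *For every $G$ there is an $(\varepsilon,\delta)$-DP mechanism with error $O(\Phi_t(\ell)/(\varepsilon+\delta))$. It draws a noise vector in expected time $O(m)$, given only $G,\varepsilon,\delta$, and then calls an arbitrary MST algorithm on the perturbed weights.*

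**Theorem 1.2 (Lower Bound).** *Let $\varepsilon\le\max\{1,2^{-18}D\}$. For every $G$, every $(\varepsilon,\delta)$-DP mechanism has error $\Omega(\Phi_t(\ell)/(\varepsilon+\delta))$ on $G$.*

Section 4.3 shows that a restriction $\varepsilon=O(D)$ cannot be avoided in general.

**Corollary 1.3.** *For $\varepsilon\le1$ and $n\ge4$, the optimal error on $K_n$, and also the worst case over simple $n$-vertex graphs, is*
$$\Theta\Big(\frac{n^{3/2}\log n}{\varepsilon+\delta}\sqrt{\min\{n,\;1+\log(1+\varepsilon/\delta)\}}\Big).$$

In particular, the upper bound of [PRWZ25] is tight when $\mathrm e^{-n}\le\delta\le\varepsilon^2$. For $\delta=0$ and $\varepsilon\le1$, the optimal error on any graph is $\Theta((\sum_i\sqrt{\ell_i})^2/\varepsilon)$. On a cycle, for instance, it is $\Theta(\log n/\varepsilon)$.

**Techniques.** Our mechanism gives different edges Gumbel noise of different scales and signs. It is therefore no longer a sequence of exponential mechanisms, and we analyze its likelihood directly. The lower bound is a fingerprinting argument whose step sizes mirror these noise scales. It reaches constant $\delta$ by using the fact that the mechanism sees only sums of the fingerprinted data.

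**Organization.** Section 2 collects tools. Sections 3 and 4 prove the two theorems. Section 5 discusses related work, and Section 6 lists open problems.

## 2 Preliminaries

We negate the weights and maximize. We write $M$ for the graphic matroid of $G$ and $M^*$ for its dual. Apart from the running time, all arguments apply to any matroid without loops or coloops. We write $w(F)=\sum_{e\in F}w_e$, and call $\max_{B'}w(B')-w(B)$ the *regret* of a base $B$. Running times assume unit-cost real arithmetic and sampling.

### 2.1 Differential Privacy

A mechanism $\mathcal A$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal A(w)\in O]\le \mathrm e^\varepsilon\Pr[\mathcal A(w')\in O]+\delta$ for all sets $O$ whenever $\|w-w'\|_\infty\le1$. Iterating the definition gives the following.

**Fact 2.1 (Group Privacy).** If $g$ is a positive integer and $\|w-w'\|_\infty\le g$, then
$$\Pr[\mathcal A(w)\in O]\le \mathrm e^{g\varepsilon}\Pr[\mathcal A(w')\in O]+\delta\sum_{j<g}\mathrm e^{j\varepsilon}.$$

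### 2.2 Matroids

Given positive integer labels $a(e)$ on a matroid of rank $d$, their *greedy sequence* $a_1\ge\dots\ge a_d$ is defined by $\#\{i:a_i\ge j\}=\operatorname{rank}\{e:a(e)\ge j\}$. An independent set has at most this many elements with label at least $j$, which proves the next fact.

**Fact 2.2.** If $I$ is independent and $F\ge0$ is nondecreasing, then $\sum_{e\in I}F(a(e))\le\sum_iF(a_i)$.

**Fact 2.3 (Correlation Gap [CCPV07, Yan11]).** Let $y$ lie in the base polytope of a matroid, and let $\tau\ge0$. If $R$ contains each $e$ independently with probability at least $y_e$, then
$$\mathbb E\max\{\tau(I):I\subseteq R\text{ independent}\}\ge(1-1/\mathrm e)\sum_e y_e\tau_e .$$

For $T\subseteq E$ and $S=E\setminus T$, define the loopless matroid
$$M_T=M|S\ \oplus\ M^*|T .$$
For a vector $w$, let $w^T$ equal $w$ on $S$ and $-w$ on $T$. For each base $B$ of $M$,
$$B\triangle T\text{ is independent in }M_T,\qquad w(B)=w(T)+w^T(B\triangle T).\tag{1}$$

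Let $T^\circ=\{e:x_e>1/2\}$ and $N=M_{T^\circ}$. The next lemma collects classical properties of the principal partition [KK69, Fuj80].

**Lemma 2.4.**

(a) *The vector $y$ lies in the base polytope of $N$, and the profile is the greedy sequence of $\ell(\cdot)$ in $N$.*

(b) *If $J$ is a base of $N$, then $J\triangle T^\circ$ is a base of $M$.*

(c) *$D=\max_{B,B'}|B\setminus B'|\le\operatorname{rank}(M_T)$ for every $T$.*

*Proof.* (a) Call $F$ tight if $x(F)=\operatorname{rank}_M(F)$. Tight sets are closed under union and intersection. If $x_e<x_f$, some tight set contains $e$ but not $f$. Otherwise we could move a little mass from $f$ to $e$, stay in the polytope, and decrease the norm. Hence all sublevel sets of $x$ are tight.

The same holds for $\mathbf 1-x$, which is the minimum-norm point for $M^*$. Since there are no loops or coloops, $0<x_e<1$. Now $E\setminus T^\circ$ is a sublevel set of $x$, and $T^\circ$ is one of $\mathbf 1-x$. So $y$ lies in the base polytope of $N$, and each set $\{e:\ell(e)\ge j\}=\{e:y_e\le2^{-j}\}$ is tight for $y$ in $N$.

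(b) Let $S^\circ=E\setminus T^\circ$. Since $M^*|T^\circ=(M/S^\circ)^*$, the set $J\triangle T^\circ$ is the union of a base of $M|S^\circ$ and a base of $M/S^\circ$.

(c) By (1), $2|B\setminus B'|\le|B\triangle T|+|B'\triangle T|\le2\operatorname{rank}(M_T)$. For $T=T^\circ$ this rank is $D$.

Conversely, $y\le1/2$ gives $|E\setminus F|\ge2y(E\setminus F)\ge2(D-\operatorname{rank}_N F)$ for every $F$. By Edmonds' base packing theorem [Edm65], this condition implies that $N$ has two disjoint bases. By (b), they give bases of $M$ with $|B\setminus B'|=D$. ∎

### 2.3 The Error Functional

Define
$$\varphi(z)=\min\{z^{2/3},z^{1/2}\},\qquad\kappa(z)=z/\varphi(z)=\max\{z^{1/3},z^{1/2}\}.$$
Then $\min\{\kappa,\kappa^2\}=\varphi$ and $\sqrt z\le\kappa(z)\le1+\varphi(z)$. The function $\varphi$ is increasing, concave and subadditive, and $c^{1/2}\varphi(z)\le\varphi(cz)\le c^{2/3}\varphi(z)$ for $c\ge1$.

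For reals $a_1\ge\dots\ge a_d\ge1$ and an integer $1\le t\le d$, put
$$\lambda_t(a)=\Phi_t(a)/t^2,\qquad\Psi_a(\mu)=\sum_i\varphi(a_i/\mu).$$

**Lemma 2.5.**

(a) *If $\Psi_a(\mu)\le ct$ with $c\ge1$, then $\lambda_t(a)\le5c^2\mu$.*

(b) *$\lambda_t(a)\ge1$ and $t/3\le\Psi_a(\lambda_t(a))\le2t$.*

*Proof.* Write $\lambda=\lambda_t(a)=(A_1/t)^2+(A_2/t)^{3/2}$, where $A_1=\sum_{i\le t}a_i^{1/2}$ and $A_2=\sum_{i>t}a_i^{2/3}$.

(a) Replacing $\mu$ by $c^2\mu$, we may assume $c=1$. Then $a_t\le\mu$, so $A_2/\mu^{2/3}\le\Psi_a(\mu)\le t$. Also $A_1/\sqrt\mu\le t+\Psi_a(\mu)\le2t$. Thus $\lambda\le4\mu+\mu$.

(b) We have $A_1\ge t$, so $\lambda\ge1$. Next, $\Psi_a(\lambda)\le A_1/\lambda^{1/2}+A_2/\lambda^{2/3}\le2t$. If $\Psi_a(\lambda)<t/3$, then $\Psi_a(3^{-3/2}\lambda)<t$, and (a) gives the contradiction $\lambda\le5\cdot3^{-3/2}\lambda<\lambda$. ∎

*Proof of Corollary 1.3 from the theorems.* Since $\sum_i2^{\ell_i}=\sum_e y_e2^{\ell(e)}\le m$, the mean $\bar\ell$ of the profile is at most $\log_2(m/D)$. By concavity, $\Psi_\ell(\mu)\le t$ for $\mu=\bar\ell(D/t)^{3/2}$. Lemma 2.5(a) gives the second inequality below, and $\ell_i\ge\ell_D$ gives the first:
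$$2^{-1/2}\,\ell_D\sqrt t\,D^{3/2}\le\Phi_t(\ell)\le5\log_2(m/D)\sqrt t\,D^{3/2}.$$
Every graph has $D<n$. For $K_n$, symmetry gives $x_e=2/n$, so $D=n-1$ and $\ell_D=\lfloor\log_2(n/2)\rfloor$. ∎

## 3 A Universally Optimal Reduction to Non-Private MST

**Overview.** The mechanism never computes $x$. It fixes an arbitrary spanning tree $T$ and estimates suitable labels by sampling in $M_T$. Section 3.1 presents the mechanism and proves Theorem 1.1 from two lemmas, which are proved in Sections 3.2 and 3.3.

### 3.1 The Mechanism

We first assume $\delta\le\varepsilon$. A standard Gumbel variable has distribution function $\exp(-\mathrm e^{-z})$.

**Algorithm 1.**

1. Let $T$ be any spanning tree, $S=E\setminus T$, $d=\operatorname{rank}(M_T)$ and $t'=\min\{d,t_0\}$.
2. Draw independent integers $\gamma_e\ge1$ with $\Pr[\gamma_e\ge j]=2^{1-j}$, and let $R_j=\{e:\gamma_e\ge j\}$. Let $k(e)$ be the largest $j$ such that $R_j$ spans $e$ in $M_T$. Repeat this step until $\sum_e\exp(-k(e))\le6d$.
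3. Let $k=(k_1,\dots,k_d)$ be the greedy sequence of these labels in $M_T$. Set
$$\lambda=\lambda_{t'}(k),\qquad\eta(j)=\frac{\varepsilon}{16t'}\,\kappa(j/\lambda),\qquad\eta_e=\eta(k(e)).$$
4. Draw independent $\Gamma_e$ such that $\eta_e\Gamma_e$ is standard Gumbel, and one independent Laplace variable $Y$ of scale $4/\varepsilon$.
5. Put $X_e=w_e+\Gamma_e+Y$ for $e\in S$ and $X_e=w_e-\Gamma_e$ for $e\in T$. Return the maximum-weight base of $M$ for $X$.

The first lemma concerns releasing a base together with its noisy weights. For $u\in\mathbb R^E$, let $J$ be the maximum-weight base of $M_T$ for $u+\Gamma$. Let $P_u$ be the law of $(J,(u+\Gamma)|_J)$.

**Lemma 3.1.** *Fix the $\eta_e$, and suppose $0\le u_e-u'_e\le2$ for all $e$. Then $\Lambda=\ln(dP_u/dP_{u'})$ satisfies $\Lambda\le\max_J\sum_{e\in J}2\eta_e$. Moreover, for $s\ge1$,*
$$\ln\mathbb E_{P_u}\mathrm e^{s\Lambda}\le\max_J\sum_{e\in J}\min\{2s\eta_e,(2s\eta_e)^2\}.$$
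*Both maxima range over the bases of $M_T$.*

**Lemma 3.2.** *Each trial of Step 2 is accepted with probability at least $1/2$, and $\mathbb E\,\Phi_{t'}(k)=O(\Phi_t(\ell))$.*

*Proof of Theorem 1.1.*

**Running Time.** Let $J$ be a maximum-weight base of $M_T$ for $\gamma$. For $e\in J$ we have $k(e)=\gamma_e$. For $e\notin J$, the label $k(e)$ is the smallest $\gamma$-value among the other elements of its fundamental circuit.

On $S$, these values are path minima in a maximum spanning forest of $G-T$. On $T$, the matroid is the dual of the graphic matroid of $G/S$. There the values are the weights of the cheapest replacement edges for a minimum spanning tree of $G/S$. Both tasks are MST computation followed by sensitivity analysis, which take expected linear time [KKT95, DRT92].

The sequence $k$ is obtained by counting sort of $\gamma|_J$. By Lemma 3.2, the expected number of trials is at most two.

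**Utility Guarantee.** Fix the labels and write $\Phi'=\Phi_{t'}(k)$. Let $B$ be the output and $B^*$ an optimal base. From $X(B)\ge X(B^*)$ and (1),
$$w(B^*)-w(B)\le d|Y|+\Gamma(B\triangle T)-\Gamma(B^*\triangle T).$$
The Gumbel mean is positive, so we may drop the last term in expectation. Since $\Phi'\ge d$, we have $d\,\mathbb E|Y|\le4\Phi'/\varepsilon$. Next,
$$\Gamma(B\triangle T)\le\sum_{e\in B\triangle T}\frac{k(e)}{\eta_e}+\sum_{e\in E}\frac{(\eta_e\Gamma_e-k(e))_+}{\eta_e}.$$

The function $j/\eta(j)=(16t'\lambda/\varepsilon)\varphi(j/\lambda)$ is increasing. By Fact 2.2 and Lemma 2.5(b), the first sum is at most $\sum_ik_i/\eta(k_i)\le32\Phi'/\varepsilon$.

A standard Gumbel variable exceeds $z$ with probability at most $\mathrm e^{-z}$. So the second sum has expectation at most
$$\sum_e\frac{\exp(-k(e))}{\eta(1)}\le\frac{6d}{\eta(1)}\le6\sum_i\frac{k_i}{\eta(k_i)}\le\frac{192\,\Phi'}\varepsilon .$$
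The expected regret is therefore at most $228\Phi'/\varepsilon$. Averaging over the labels and applying Lemma 3.2 gives $O(\Phi_t(\ell)/\varepsilon)$.

**Privacy Guarantee.** The labels do not depend on $w$, so we fix them. For now we also fix $Y$. Then $X^T=u+\Gamma$, where $u=w^T+Y\mathbf 1_S$. Let $J$ be the maximum-weight base of $M_T$ for $X^T$. Ties have probability zero.

We claim that the output $B$ is a function of $(J,X^T|_J)$. An element of $S\setminus J$ is the $X$-lightest element of a circuit of $M$, so it is not in $B$. An element of $T\setminus J$ is the $X$-heaviest element of a cocircuit of $M$, so it is in $B$. Hence $B\triangle T\subseteq J$. By (1), $B$ maximizes $X^T(B'\triangle T)$ among the bases $B'$ with $B'\triangle T\subseteq J$, which proves the claim.

Let $w'$ be a neighbor of $w$. Put $w''=w'-\mathbf 1_S+\mathbf 1_T$ and $u''=(w'')^T+Y\mathbf 1_S$. Then $0\le u_e-u''_e\le2$ for all $e$, so Lemma 3.1 applies. We show that for every event $O$,
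$$P_u(O)\le \mathrm e^{\varepsilon/2}P_{u''}(O)+\delta.\tag{2}$$

If $t'=d$, then Fact 2.2, the bound $\kappa\le1+\varphi$ and Lemma 2.5(b) give $\Lambda\le\frac{\varepsilon}{8d}(d+2d)\le\varepsilon/2$. This implies (2).

Otherwise $t'=t_0>\varepsilon$, and we take $s=4t'/\varepsilon\ge1$. Then $2s\eta_e=\kappa(k(e)/\lambda)/2$, so $\ln\mathbb E_{P_u}\mathrm e^{s\Lambda}\le\Psi_k(\lambda)/2\le t'$. Consequently,
$$P_u(O)-\mathrm e^{\varepsilon/2}P_{u''}(O)\le\mathbb E_{P_u}(\Lambda-\varepsilon/2)_+\le\frac1s\,\mathbb E_{P_u}\mathrm e^{s(\Lambda-\varepsilon/2)}\le\varepsilon\,\mathrm e^{-t_0}\le\delta .$$

By the claim, (2) also holds for the output distributions on $w$ and $w''$, and we may average it over $Y$. Finally, $w''=w'+\mathbf 1-2\cdot\mathbf 1_S$. So the run on $w''$ with value $Y$ has the same output as the run on $w'$ with value $Y-2$. This shift changes the Laplace density by a factor of at most $\mathrm e^{\varepsilon/2}$. Hence the mechanism is $(\varepsilon,\delta)$-DP.

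**The case $\delta>\varepsilon$.** Run Algorithm 1 with parameters $(\delta/2,\delta/2)$, for which $t_0=1$. The result is $(0,\delta)$-DP, since $p\le\mathrm e^{\delta/2}q+\delta/2$ implies $p\le q+\delta$ for probabilities $p,q$. Its error is $O(\Phi_1(\ell)/\delta)$. Lemma 2.5, applied with $\mu=\lambda_t(\ell)$ and $c=2t$, gives $\Phi_1(\ell)\le20\,\Phi_t(\ell)$. ∎

### 3.2 Releasing a Base with Its Noisy Weights

*Proof of Lemma 3.1.* Put $\theta_e=\exp(\eta_eu_e)$, so that $\Pr[u_e+\Gamma_e\le c]=\exp(-\theta_e\mathrm e^{-\eta_ec})$.

Fix a base $J$ and values $(c_f)_{f\in J}$. For $e\notin J$, let $c_e$ be the minimum of $c_f$ over the other elements $f$ of the fundamental circuit of $e$. Up to ties, $J$ is optimal exactly when every $e\notin J$ has noisy weight below $c_e$. Thus $P_u$ has density
$$p_\theta(J,c)=\prod_{e\in J}\theta_e\eta_e\mathrm e^{-\eta_ec_e}\cdot\exp\Big(-\sum_{e\in E}\theta_e\mathrm e^{-\eta_ec_e}\Big).$$
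This is a probability density for every positive vector $\theta$.

The vector $u'$ corresponds to $\theta'_e=\theta_e\mathrm e^{-v_e}$ with $0\le v_e\le2\eta_e$. Since $\theta'\le\theta$, we get $p_\theta/p_{\theta'}\le\exp(\sum_{e\in J}v_e)$. This is the first assertion.

For the second, let $\theta''=\theta+s(\theta-\theta')$, which is positive, and let $b_e=s(1-\mathrm e^{-v_e})$. Then
$$p_\theta^{1+s}\,p_{\theta'}^{-s}=p_{\theta''}\prod_{e\in J}\frac{\mathrm e^{sv_e}}{1+b_e}.$$
We have $s(v_e-v_e^2/2)\le b_e\le sv_e$ and $\ln(1+b_e)\ge\max\{0,\,b_e-b_e^2/2\}$. So the logarithm of each factor is at most $\min\{sv_e,(s+s^2)v_e^2/2\}\le\min\{sv_e,(sv_e)^2\}$. Integrating, and using that $p_{\theta''}$ has total mass one, completes the proof. ∎

### 3.3 Quality of the Sampled Labels

*Proof of Lemma 3.2.* **Acceptance.** A sample of rate $p$ leaves at most $d/p$ elements unspanned in expectation [KKT95]. To see this, scan the elements in order. Each element not yet spanned increases the rank of the sample with probability $p$, and the rank increases at most $d$ times.

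Elements with $k(e)=j$ are not spanned by $R_{j+1}$, which has rate $2^{-j}$. Hence $\mathbb E\sum_e\exp(-k(e))\le d\sum_{j\ge1}(2/\mathrm e)^j<3d$, and Markov's inequality applies.

**Rank.** An $M$-independent subset of $S$ extends to a base, so it has at most $D$ elements by Lemma 2.4(c). Dually, $\operatorname{rank}_{M^*}(T)\le D$. Therefore $D\le d\le2D$ and $t\le t'\le2t$.

**Labels.** Consider a single trial. The matroids $M_T$ and $N$ agree outside $T\triangle T^\circ$, and $|T\triangle T^\circ|\le D$ by (1). With $F_j=\{e:\ell(e)>j/2\}$, we get
$$\operatorname{rank}_{M_T}(R_j)\le\operatorname{rank}_N(F_j)+V_j,\qquad V_j=\big|R_j\cap\big((E\setminus F_j)\cup(T\triangle T^\circ)\big)\big|.$$
Elements outside $F_j$ have $y_e>2^{-j/2-1}$, and $y(E)=D$. Hence
$$\mathbb EV_j\le2^{1-j}(2^{j/2+1}+1)D\le6\cdot2^{-j/2}D.$$

Let $i\le d$ and $j\ge2\ell_{\lceil i/2\rceil}$. Then $\operatorname{rank}_N(F_j)\le\lceil i/2\rceil-1<i/2$. The event $k_i\ge j$ means $\operatorname{rank}_{M_T}(R_j)\ge i$, so it forces $V_j\ge i/2$. Its probability is thus at most $12\cdot2^{-j/2}D/i$.

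Sum over $j$, and note that conditioning on acceptance at most doubles an expectation. For the accepted trial we obtain
$$\bar k_i:=\mathbb Ek_i\le4\ell_{\lceil i/2\rceil}+O(\log_2(4D/i)).$$
Let $\mu=\lambda_t(\ell)$. Subadditivity of $\varphi$ and $\sum_{i\le2D}\log_2(4D/i)=O(D)$ give
$$\Psi_{\bar k}(\mu)\le8\Psi_\ell(\mu)+O(D\varphi(1/\mu))=O(\Psi_\ell(\mu))=O(t').$$
By Lemma 2.5(a), $\Phi_{t'}(\bar k)=O(t^2\mu)=O(\Phi_t(\ell))$. The function $\Phi_{t'}$ is concave, because $(\sum a_i^p)^{1/p}$ is concave on the positive orthant for $0<p<1$. Jensen's inequality gives $\mathbb E\Phi_{t'}(k)\le\Phi_{t'}(\bar k)$. ∎

## 4 Lower Bound for Every Graph

Section 4.1 reduces Theorem 1.2 to a statement about a single group size, and Section 4.2 proves that statement.

Call $\mathcal A$ *$(g,\alpha)$-stable* if $\Pr[\mathcal A(w)\in O]\le\mathrm e^\alpha\Pr[\mathcal A(w')\in O]+1/2$ for all $O$ whenever $\|w-w'\|_\infty\le g$. Let $K=2^{18}$.

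**Theorem 4.1.** *Let $\mathcal A$ be $(g,\alpha)$-stable with $\alpha\ge1$. If $\mu\ge1$ and $\Psi_\ell(\mu)\ge K\alpha$, then $\mathcal A$ has error at least $g\mu\Psi_\ell(\mu)/160$.*

### 4.1 Reduction from $(\varepsilon,\delta)$-DP to Stability

*Proof of Theorem 1.2.* Write $\lambda=\lambda_t(\ell)$, so that $\Phi_t(\ell)=t^2\lambda$. Let $\alpha_0=\max\{1,\varepsilon\}$. The hypothesis on $\varepsilon$ implies $t\ge\alpha_0$.

**Case 1: $t\ge3K\alpha_0$.** Here $\varepsilon>0$. Take $\alpha=t/(3K)$ and $g=\lfloor\alpha/\varepsilon\rfloor\ge\alpha/(2\varepsilon)$. If $\delta>0$, then
$$\ln(1+\varepsilon/\delta)\ge t-1-\varepsilon\ge\alpha+2.$$
So the additive term in Fact 2.1 is at most $(\delta/\varepsilon)\mathrm e^\alpha\le1/2$, and the mechanism is $(g,\alpha)$-stable. By Lemma 2.5(b), $\Psi_\ell(\lambda)\ge t/3=K\alpha$. Theorem 4.1 with $\mu=\lambda$ gives error $\Omega(t^2\lambda/\varepsilon)$.

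**Case 2: $t<3K\alpha_0$.** Take $\alpha=\alpha_0$ and
$$g=\max\Big\{1,\Big\lfloor\frac1{4(\varepsilon+\delta)}\Big\rfloor\Big\}\ge\frac{\alpha}{8(\varepsilon+\delta)}.$$
The mechanism is $(g,\alpha)$-stable. For $g=1$ this is immediate. For $g>1$ it follows from Fact 2.1, since $g\varepsilon\le1/4$ and $g\delta\le1/4$.

Suppose first that $\lambda\ge(3K)^2$ or $D\ge K\alpha$. Put $\mu=\max\{1,\lambda/(3K)^2\}$. If $\lambda\ge(3K)^2$, then $\Psi_\ell(\mu)\ge3K\Psi_\ell(\lambda)\ge Kt\ge K\alpha$. Otherwise $\Psi_\ell(\mu)=\Psi_\ell(1)\ge D\ge K\alpha$. Theorem 4.1 gives error $\Omega(\alpha^2\lambda/(\varepsilon+\delta))$, which suffices because $t=O(\alpha)$.

In the remaining case $D<K\alpha$, which forces $\varepsilon\le1$. Hence $\alpha=1$ and $\Phi_t(\ell)=O(1)$. Fix an edge $e$ and consider $w^\pm=\pm(g/2)\mathbf 1_e$. Let $p_+=\Pr[e\notin\mathcal A(w^+)]$ and $p_-=\Pr[e\in\mathcal A(w^-)]$. The expected regrets on these two inputs are $gp_\pm/2$. Stability gives $1-p_+\le\mathrm e\,p_-+1/2$, so $\max\{p_+,p_-\}\ge1/8$. The error is at least $g/16=\Omega(1/(\varepsilon+\delta))$. ∎

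### 4.2 Lower Bound for Stable Mechanisms

Write $\Psi=\Psi_\ell(\mu)$, and set
$$W=g\mu\Psi,\qquad Q=2W^2/\Psi,\qquad\theta=W/64 .$$
Then $\theta^2/Q=\Psi/2^{13}\ge32\alpha$.

**Definition 4.2 (Conversion).** For $u\in\mathbb R^E$, let $I(u)=\mathcal A(u^{T^\circ})\triangle T^\circ$, and let $f(u)$ be the maximum weight of a base of $N$ for $u$.

By (1) and Lemma 2.4(b), the set $I(u)$ is independent in $N$, and the regret of $\mathcal A$ on $u^{T^\circ}$ is at least $f(u)-u(I(u))$.

**Definition 4.3 (Hard Distribution).** For each edge let $\kappa_e=\kappa(\ell(e)/\mu)$, and put
$$b_e=\lceil\kappa_e^{-2}\rceil,\qquad s_e=\ell(e)b_e,\qquad h_e=\frac g{\kappa_e\sqrt{b_e}},\qquad a_e=\max\{1,\lfloor\kappa_e\rfloor\}.$$
Draw independent uniform signs $\xi_{e,j}\in\{\pm1\}$, and set
$$u_e=h_e\sum_{j\le s_e}\xi_{e,j},\qquad U_e=h_e\sum_{j\le a_e}\xi_{e,j}.$$

The vector $U$ plays the role of the individual being traced. Considering $\kappa_e<1$ and $\kappa_e\ge1$ separately, and using $\mu\ge1$, we have
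$$a_e\le s_e,\qquad a_eh_e\le g,\qquad b_e/a_e\le2/\varphi(\ell(e)/\mu).$$
In particular, $\|U\|_\infty\le g$. Define
$$\tau_e=\frac{g\ell(e)}{\kappa_e}=g\mu\,\varphi(\ell(e)/\mu),\qquad q_e=\frac{h_e^2s_e^2}{a_e}=\frac{\tau_e^2b_e}{a_e}\le2g^2\mu^2\varphi(\ell(e)/\mu).$$
By the definition of the profile and Fact 2.2,
$$\sum_ey_e\tau_e=W,\qquad\text{and}\qquad\tau(I)\le W,\quad q(I)\le Q\quad\text{for all $I$ independent in }N.\tag{3}$$

**Lemma 4.4.** $\Pr[f(u)\le3\theta]\le1/16$.

*Proof.* Split the signs of $e$ into $\ell(e)$ blocks of length $b_e$. Call a block positive if its sum is positive, deciding zero sums by independent fair coins. Let $\chi_e$ indicate that all blocks of $e$ are positive. Then $p_e:=\mathbb E\chi_e=2^{-\ell(e)}\in[y_e,1/2]$.

A block sum has second moment $b_e$ and fourth moment at most $3b_e^2$. By Hölder's inequality, its mean absolute value is at least $\sqrt{b_e/3}$. Hence $\mathbb E[u_e\mid\chi_e=1]\ge\tau_e/\sqrt3$. Since $\mathbb Eu_e=0$, it follows that
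$$\mathbb E[u_e\mid\chi_e]=\beta_e(\chi_e-p_e)\quad\text{for some }\beta_e\ge\tau_e/2.$$

The function $f$ is convex, so $\mathbb Ef(u)\ge\mathbb Ef(\beta(\chi-p))$, with products taken coordinatewise. The right side is convex in each $\beta_e$, and by Jensen's inequality it is minimized at $\beta_e=0$. It is therefore nondecreasing in each $\beta_e\ge0$. Using sublinearity of $f$, Fact 2.3 and (3),
$$\mathbb Ef(u)\ge\tfrac12\big(\mathbb Ef(\tau\chi)-f(\tau p)\big)\ge\tfrac12\big(1-\tfrac1{\mathrm e}-\tfrac12\big)W\ge\frac W{16}=4\theta .$$

Let $J$ attain $f(u)$. Resampling one sign of $e$ changes it with probability $1/2$. The resulting decrease in $f$ is at most $2h_e\mathbf 1[e\in J]$. The Efron–Stein inequality [BLM13, Theorem 3.1] bounds the variance by the sum of the expected squared decreases. Thus
$$\operatorname{Var}f(u)\le2\max_J\sum_{e\in J}h_e^2s_e\le2Q,$$
where we used $h_e^2s_e\le q_e$. Chebyshev's inequality bounds the required probability by $2Q/\theta^2\le1/16$. ∎

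**Lemma 4.5.** $\Pr[u(I(u))\ge2\theta]\le1/2+1/32+\mathrm e^{-15}$.

*Proof.* Consider the statistic $Z(I)=\sum_{e\in I}(s_e/a_e)U_e$. For a fixed independent set $I$, it is a weighted sum of independent signs whose squared coefficients total $q(I)\le Q$. The set $I(u-U)$ is independent of $U$, so Hoeffding's inequality gives
$$\Pr[Z(I(u-U))\ge\theta]\le\exp(-\theta^2/2Q)\le\mathrm e^{-16\alpha}.$$
Now fix all signs, apply stability to the inputs corresponding to $u$ and $u-U$, and average over the signs. This yields
$$\Pr[Z(I(u))\ge\theta]\le\mathrm e^{-15\alpha}+1/2.\tag{4}$$

The mechanism sees only $u$. Conditioned on $u$ and $I=I(u)$, the sign vectors of different edges are therefore still independent, and each is uniform subject to its sum. The signs of an edge $e$ then have mean $u_e/(h_es_e)$, variance at most one, and nonpositive covariances. Thus
$$\mathbb E[Z(I)\mid u,I]=u(I),\qquad\operatorname{Var}[Z(I)\mid u,I]\le q(I)\le Q.$$
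By Chebyshev's inequality, $\Pr[u(I)-Z(I)\ge\theta]\le Q/\theta^2\le1/32$. Combining this with (4) proves the lemma. ∎

*Proof of Theorem 4.1.* By Lemmas 4.4 and 4.5, with probability at least $2/5$ we have $f(u)-u(I(u))\ge\theta$. Regret is never negative, so its average over the hard distribution is at least $2\theta/5=W/160$. Some fixed input therefore has expected regret at least $W/160$. ∎

### 4.3 The Range of $\varepsilon$

Let $G$ be a chain of $D$ triangles, consecutive ones sharing a vertex, and take $\varepsilon=4D$ and $\delta=0$. The profile consists of $D$ ones, so $\Phi_t(\ell)/\varepsilon=D/4$.

Let $L(B)$ be the $\ell_\infty$-distance, rounded up, from $w$ to the set of weights for which $B$ is optimal. This quantity has sensitivity one, so sampling $B$ with probability proportional to $\mathrm e^{-\varepsilon L(B)/2}$ is $\varepsilon$-DP. This is the inverse sensitivity mechanism [AD20].

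The regret of $B$ is at most $2D\,L(B)$, and there are $3^D$ spanning trees. The error is thus at most $2D\cdot3^D\mathrm e^{-2D}$, which tends to zero. So the range of $\varepsilon$ in Theorem 1.2 cannot be extended in general by more than a constant factor.

## 5 Related Work

### 5.1 Top-$k$ Selection

Durfee and Rogers [DR19] analyzed one-shot Gumbel noise for private top-$k$ selection, and [PRWZ25] extended it to spanning trees and matroids. Algorithm 1 builds on that mechanism. Cohen and Lyu [CL23] showed that the noisy scores of the selected items in top-$k$ selection can also be released. Lemma 3.1 is a statement of that kind for matroids with unequal scales. Our shared variable $Y$ acts like the noisy threshold in the sparse vector technique. The split of $\Phi_t$ into a head and a tail parallels Montgomery-Smith's estimate for Rademacher sums [Mon90].

Fingerprinting lower bounds for privacy are due to Bun, Ullman and Vadhan [BUV14]. They were adapted to selection by Bafna and Ullman [BU17] and by Steinke and Ullman [SU17]. Using group privacy to gain a factor $\sqrt{\log(1/\delta)}$ is an idea from [SU16], and Lyu and Talwar [LT24] obtained this factor for query release.

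A bound of the form $\Omega(\sqrt{k\log(1/\delta)}\log d/\varepsilon)$ for $k$ simultaneous selections and small $\delta$ appears in Li, Wang and Ye [LWY26]. The extra factor for $K_n$ thus has a close precedent. Section 4 adds a tight treatment of selections of unequal sizes, on an arbitrary matroid, from $\delta=0$ to constant $\delta$.

### 5.2 Releasing an MST under DP

Sealfon [Sea16] introduced the problem, and Pinot [Pin18] gave a private version of the Jarník–Prim algorithm. The parameter $D$ and the goal of universal optimality come from [HT25].

Under the $\ell_1$ neighboring relation, Imola, Pagh and Retschmeier [IPR26] recently proved tight worst-case bounds for small $\delta$, and lower bounds for graphs with large minimum cut. That is a different privacy model, which we do not treat.

## 6 Conclusion and Open Problems

For $\varepsilon\le1$ and $\delta\le1/2$, the profile of a graph determines the optimal error up to an absolute constant. Input perturbation attains this error with linear overhead.

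We have not optimized the constants or run experiments. It remains open to describe the error when $\varepsilon$ is large compared with $D$. It would also be interesting to find a similar characterization for perfect matchings, which do not form the bases of a matroid.
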